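\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\KG}{KG}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}

\title{The girth threshold for $G$-stable Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\KG(G,k)$ be the disjointness graph of the independent $k$-sets of an $n$-vertex graph $G$. The graph $G$ is \emph{$k$-tight} if $\KG(G,k)$ has the largest possible chromatic number, $n-2k+2$. Arana, Haxell, Kaiser and Stehl\'ik proved that a $k$-tight graph on at least $2k+1$ vertices is a cycle, or a disjoint union of paths and of cycles of length at least $4k-3$, and they conjectured the converse. We disprove this conjecture and show that the true threshold has order $k\log k$. For absolute constants $c,C>0$, no graph on at least $2k+1$ vertices that properly contains a cycle of length at most $ck\log k$ is $k$-tight, whereas every disjoint union of paths and of cycles longer than $Ck\log k$ is. As an application, we prove Meunier's conjecture on $3$-stable Kneser graphs for $n\geq Ck\log k$.
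\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kneser graph} $\KG(\HH)$ of a hypergraph $\HH$ is the disjointness graph of its edges. If $\HH$ consists of all $k$-subsets of an $n$-set and $n\geq 2k$, its chromatic number is $n-2k+2$, as conjectured by Kneser~\cite{Kne55} and proved by Lov\'asz~\cite{Lov78}. Schrijver~\cite{Sch78} found that no color is saved by keeping only the $k$-sets that are independent in the cycle $C_n$.

Arana, Haxell, Kaiser and Stehl\'ik~\cite{AHKS} asked which graphs can replace the cycle in Schrijver's theorem. They write $\KG(G,k)$ for the Kneser graph of the independent $k$-sets of $G$, and say that a graph $G$ on $n\geq 2k$ vertices is \emph{$k$-tight} if $\chi(\KG(G,k))=n-2k+2$. Their main result and conjecture are the following.

\begin{theorem}[\cite{AHKS}]\label{thm:AHKS}
  Let $k\geq 2$, and let $G$ be a $k$-tight graph on at least $2k+1$ vertices. Then $G$ has maximum degree at most $2$, and every cycle properly contained in $G$ has length at least $4k-3$.
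\end{theorem}

\begin{conjecture}[\cite{AHKS}]\label{conj:AHKS}
  The converse of Theorem~\ref{thm:AHKS} holds for every $k\geq 2$.
\end{conjecture}

The case $k=2$ is a theorem of Daneshpajouh, Meunier and Mizrahi~\cite{DMM21}. For larger $k$, it is shown in~\cite{AHKS} that $C_{n-1}\sqcup K_1$ is $k$-tight once $n$ is large enough in terms of $k$, and that a disjoint union $G$ of $b$ cycles on $n\geq 2k+b-1$ vertices satisfies $\chi(\KG(G,k))\geq n-2k+3-b$.

Our main result replaces the linear bound in Theorem~\ref{thm:AHKS} by a superlinear one. In particular, Conjecture~\ref{conj:AHKS} is false for all large $k$, already for a cycle with one isolated vertex.

\begin{theorem}\label{thm:main}
  There is a constant $c>0$ such that, for every $k\geq 2$, no graph on at least $2k+1$ vertices that properly contains a cycle of length at most $ck\log k$ is $k$-tight.
\end{theorem}

The order $k\log k$ is best possible. This follows from a lower bound that depends on the length of the cycles rather than on their number.

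\begin{theorem}\label{thm:girth}
  There is a constant $C$ with the following property. Let $k\geq 2$ and $g\geq3$, and let $G$ be a graph on $n\geq 2k$ vertices with maximum degree at most $2$ and no cycle shorter than $g$. Then
  \[
    \chi(\KG(G,k))\geq n-2k+2-\left\lfloor \frac{Ck\log k}{g}\right\rfloor .
  \]
\end{theorem}

Together, the three theorems describe the $k$-tight graphs up to a constant factor in the girth.

\begin{corollary}\label{cor:threshold}
  Let $k\geq 2$, and let $G$ be a graph on at least $2k+1$ vertices that is not a cycle. If $G$ is $k$-tight, then each of its components is a path or a cycle longer than $ck\log k$. If each component is a path or a cycle longer than $Ck\log k$, then $G$ is $k$-tight.
\end{corollary}

We do not determine the best constants, or the least $k$ for which Conjecture~\ref{conj:AHKS} fails. Our value of $c$ is very small, and the conjecture may well be true for small $k\geq3$.

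Theorem~\ref{thm:main} is proved in Section~\ref{sec:colorings}, and Theorem~\ref{thm:girth} in Section~\ref{sec:lower}. The latter proof applies to arbitrary hypergraphs. In Section~\ref{sec:stable} we use it for the square $C_n^2$ of a cycle, where it lowers the bound $n\geq k^3+3k^2$ of Chen, Parker and Zerbib~\cite{CPZ26} for the case $s=3$ of a conjecture of Meunier~\cite{Meu11}.

\begin{theorem}\label{thm:stable}
  There is a constant $C$ such that $\chi(\KG(C_n^2,k))=n-3k+3$ whenever $k\geq2$ and $n\geq Ck\log k$.
\end{theorem}

\section{Colorings for long cycles}\label{sec:colorings}

The core of Theorem~\ref{thm:main} is a coloring of $\KG(C_m\sqcup K_1,k)$ with one color for each of $m-2k+2$ vertices of the cycle, called centers. The class of a center $v$ consists of an intersecting family, the \emph{witnesses} for $v$, and of all sets that contain $v$ and meet every witness for $v$. This extends the shape of the classes in~\cite{AHKS}, each of which is generated by a center and one further set.

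Two long subpaths of the cycle will act as a clock. An independent set that is almost maximum on them determines a time, and the witnesses are chosen according to a time-dependent rule on the rest of the cycle. We begin by describing such rules.

A \emph{track} is a path $Q$, drawn from left to right, in which some vertices, including both ends, are called \emph{centers}, and every component formed by the other vertices is a path on four vertices, called a \emph{home}. Let $N=N(Q)$ be twice the number of homes.

A \emph{pattern} on $Q$ consists of $N$ pairwise disjoint sets of vertices, the \emph{cells}, and of a labeling of its \emph{obstacles} by centers. Here an obstacle is either a singleton outside all cells, or a pair of non-adjacent vertices in one cell. Thus an independent set containing no obstacle has at most one vertex in each cell and none elsewhere. Two patterns are \emph{compatible} if every obstacle of the first meets every obstacle of the second that has the same label. A center $v$ is \emph{idle} if $\{v\}$ is an obstacle with label $v$ and no other obstacle has this label. In the \emph{rest pattern}, the cells are the edges of the perfect matchings of the homes, and all centers are idle. It is compatible with itself.

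A \emph{schedule of length $M$} assigns to each time $\tau\in\ZZ$ a pattern $\pi_\tau$ and a center $t_\tau$, the \emph{pointer}, so that the following hold.
\begin{enumerate}
  \item[(S1)] The patterns $\pi_\tau$ and $\pi_{\tau+1}$ are compatible.
  \item[(S2)] If $\tau\leq 1$ or $\tau\geq M-2$, then $\pi_\tau$ is the rest pattern, and $t_\tau$ is the left or the right end of $Q$, respectively.
  \item[(S3)] The pointer never moves left, and $t_{\tau+1}$ is either $t_{\tau-1}$ or the center following it. If a home lies between $t_{\tau-1}$ and $t_{\tau+1}$, then $\pi_\tau$ is the rest pattern.
  \item[(S4)] The center $t_\tau$ is idle in $\pi_{\tau-1}$ and in $\pi_{\tau+1}$.
\end{enumerate}
A schedule of length $M$ is also a schedule of every greater length.

A set $X\subseteq V(Q)$ is \emph{sharp} at time $\tau$ if it is independent, has at least $N$ vertices, and contains no idle center of $\pi_\tau$. Its \emph{label} at that time is the label of the lexicographically first obstacle of $\pi_\tau$ contained in $X$, or $t_\tau$ if there is none. The \emph{capacity} of the schedule is the largest size of a set $A$ of centers such that every $v\in A$ is, at some time, the label of a sharp set disjoint from $A$.

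The capacity can be smaller than the number of centers by a logarithmic factor, and schedules of small capacity yield colorings. These are the two halves of the construction.

\begin{theorem}\label{thm:schedule}
  Let $\ell\geq1$ and $Z=2^{5\ell+4}$. There is a track with $N\leq 2Z$ and with between $\ell Z$ and $(\ell+3)Z$ centers that has a schedule of length $O(2^{7\ell})$ and capacity at most $25Z$.
\end{theorem}

\begin{theorem}\label{thm:clock}
  Let $\beta,J\geq1$ and $M\geq2$ be integers. Let $Q_1,\dots,Q_J$ be tracks with $s$ centers in total, each having $N(Q_j)\leq\beta$ and a schedule of length $M$ and capacity at most $\beta$. If $k\geq 200\beta(J+M)$, then
  \[
    \chi(\KG(C_{s+2k+1}\sqcup K_1,k))\leq s+3 .
  \]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:schedule}}

For $1\leq j\leq\ell$, a \emph{gadget of level $j$} is a path
\[
  z,\ z',\ y,\ y',\ u_1,\ u_2,\ \dots,\ u_{2^j+3}
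\]
whose first four vertices form a home and whose other vertices are centers. Our track consists of one extra center, followed by $N_j=Z/2^j$ gadgets of each level $j$, in nondecreasing order of level. There are fewer than $Z$ gadgets, so $N$ and the number of centers are as claimed. The extra center will always be idle. Each gadget will contain two cells, and its obstacles will be labeled by its own centers. Compatibility can therefore be checked one gadget at a time.

\subsubsection*{Moves}
A \emph{triple with label $\gamma$} is a three-vertex cell all of whose obstacles have label $\gamma$. A vertex outside the cells \emph{holds} the label of its singleton. Suppose that every cell is an edge or a triple, and that the labels of the triples and of the outside vertices are all distinct. The following two moves preserve this property.

To \emph{grow} a cell that is an edge, add an outside vertex to it, and give the resulting triple the label that this vertex held.

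To \emph{slide} $w\to w'$, where $\{a,b,w\}$ is a triple with label $\gamma$ and $w'$ is a neighbor of $w$ that holds $\gamma'$, take three steps. First add $w'$ to the cell and give the new obstacles the label $\gamma'$. Next, if $\{a,b\}$ is an obstacle, change its label to $\gamma'$. Finally, remove $w$ from the cell and let it hold $\gamma$. The result is the triple $\{a,b,w'\}$ with label $\gamma'$.

Any two pairs in a three-element set intersect. It follows that each pattern occurring in these moves is compatible with itself and with the next one. Hence moves can also be paused or reversed.

Suppose that $p_1,p_2,p_3,p_4$ are consecutive vertices, $\{p_1,p_2,p_3\}$ is a triple with label $\gamma$, and $p_4$ holds $\gamma'$. The slides $p_3\to p_4$, $p_2\to p_3$, $p_1\to p_2$ produce the triple $\{p_2,p_3,p_4\}$ with label $\gamma'$, and leave $p_1$ holding $\gamma$. We call this \emph{advancing} the triple.

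For $1\leq x\leq 2^j$, a gadget in \emph{position $x$} looks as follows. One cell, the \emph{body}, is the triple $\{u_{x+1},u_{x+2},u_{x+3}\}$ with label $u_{x+3}$. The other is a triple with label $u_x$, consisting of $u_x$, one end of $zz'$ and one end of $yy'$. The two remaining vertices of the home hold $u_{x+1}$ and $u_{x+2}$, and all centers outside the cells are idle.

To reach position $1$ from rest, grow $yy'$ by $u_1$ and advance this triple three times. Now $y,y',u_1$ hold $u_1,u_2,u_3$, respectively. Grow $zz'$ by $y$, and slide $y\to y'$, $y'\to u_1$ and $z'\to y$. This gives the triple $\{z,y,u_1\}$ with label $u_1$, while $y'$ holds $u_2$ and $z'$ holds $u_3$. Throughout, all centers other than $u_1,\dots,u_4$ are idle.

To pass from position $x$ to position $x+1$, advance the body, so that $u_{x+1}$ holds $u_{x+3}$. Slide $u_x\to u_{x+1}$, which makes $u_x$ idle. Then slide to the vertex of the home that holds $u_{x+1}$, from its partner in $zz'$ or $yy'$. Throughout, all centers other than $u_x,\dots,u_{x+4}$ are idle. We take the patterns produced in this way as the definition of the positions, and move back by reversing the steps.

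Lastly, to \emph{pin} a gadget in position $x$, replace its body by the cell $\{u_{x+2}\}$, and let both $u_{x+1}$ and $u_{x+3}$ hold $u_{x+3}$. We say that the gadget is pinned \emph{at $u_{x+2}$}. The only obstacle in the body is $\{u_{x+1},u_{x+3}\}$, so the pinned pattern is compatible with the unpinned one.

\subsubsection*{Trajectories}
The gadgets will move in a pseudorandom way. Let $T=2^\ell+3$, and write $[a,b]$ for an interval of integers.

\begin{lemma}\label{lem:mixing}
  Let $1\leq j\leq\ell$ and $L=2^{j+1}$. There is a family $\Phi$ of $N_j$ functions $\phi\colon[0,T]\to\ZZ_L$, not necessarily distinct, with $\phi(0)=0$ and $\phi(\theta+1)-\phi(\theta)\in\{1,2\}$, that has the following property. Let $\varnothing\neq\Theta\subseteq[L,T]$ and $B\subseteq\Phi\times\ZZ_L$, and suppose that for each $\theta\in\Theta$ at most $\alpha N_j$ members $\phi$ satisfy $(\phi,\phi(\theta))\in B$. Then
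  \[
    |B|\leq\left(2\alpha+\frac{24L}{|\Theta|}\right)N_jL .
  \]
\end{lemma}

\begin{proof}
  Evaluate a uniformly random polynomial of degree at most $3$ over the field of order $2^{\ell+1}$ at distinct points, and apply a map from the field onto $\ZZ_L$ with fibers of equal size. This gives $4$-wise independent uniform elements $H(1),\dots,H(2^{\ell+1})$ of $\ZZ_L$. Put $H(0)=0$, and let $\Delta_a\in[0,L-1]$ represent $H(a+1)-H(a)$. For $\theta=aL+b\leq T$ with $0\leq b<L$, define
  \[
    \phi(\theta)=\theta+H(a)+\min(b,\Delta_a)\pmod L .
  \]
  The increments of $\phi$ are $1$ or $2$. Taking each of the $2^{4\ell+4}$ polynomials $2^{\ell-j}$ times, we obtain $\Phi$.

  Fix $\sigma\in\ZZ_L$, and let $Y_a$ count the $\theta\in\Theta\cap[aL,aL+L-1]$ with $\phi(\theta)=\sigma$. On this interval the expression defining $\phi$ increases strictly, and by less than $2L$ in total, so $Y_a\leq 2$. For $a\geq1$, the variable $H(a)$ is uniform and independent of $\Delta_a$. Hence $Y=\sum_aY_a$ has mean $\mu=|\Theta|/L$. Since $Y_a$ and $Y_{a'}$ are independent when $|a-a'|\geq2$, the variance of $Y$ is at most $6\mu$.

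  By Chebyshev's inequality, $Y<\mu/2$ for at most $24N_jL/\mu$ pairs $(\phi,\sigma)$. The sum of $Y$ over the pairs in $B$ is at most $\alpha N_j|\Theta|=\alpha N_jL\mu$, so at most $2\alpha N_jL$ of them have $Y\geq\mu/2$.
\end{proof}

Assign the members of $\Phi$ bijectively to the gadgets of level $j$. We call the elements $\sigma\in[0,L-1]$ \emph{states}. The \emph{position} of $\sigma$ is $\min(\sigma+1,L-\sigma)$, and its \emph{sign} is $0$ if $\sigma<2^j$ and $1$ otherwise. Each position belongs to exactly one state of each sign, and the positions of $\phi(\theta)$ and $\phi(\theta+1)$ differ by at most $2$.

\subsubsection*{The schedule}
Starting at time $2$, we perform one \emph{round} for each gadget $\Gamma$, from left to right. The round begins and ends with two copies of the rest pattern, and $\Gamma$ stays at rest throughout. First, all other gadgets move to position $1$, and their state is $0$. Then come the \emph{ticks} $\theta=0,\dots,T-1$, each consisting of $\ell$ \emph{stages}. In the $j$th stage, the gadgets of level $j$ other than $\Gamma$ simultaneously move from the position of state $\phi(\theta)$ to that of state $\phi(\theta+1)$. A stage takes a fixed number of time steps, the first showing the old positions and the last the new ones. After the last tick the whole sequence is played backwards, with ticks and stages keeping their numbers.

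The pointer starts the round at the center $u_1$ of $\Gamma$. It is at $u_{\theta+1}$ during the forward tick $\theta$, until it reaches the last center of $\Gamma$, where it stays for the rest of the round.

Finally, at each time $\tau$ that belongs to a stage, we pin every gadget other than $\Gamma$ that is not of the level being moved and whose current state has sign $\tau\bmod2$. A gadget pinned at time $\tau$ is unpinned, and in the same position, at times $\tau\pm1$. Thus (S1) holds, and (S2)--(S4) are immediate from the description. The length is $O(ZT\ell)=O(2^{7\ell})$.

\subsubsection*{The capacity}
Let $A$ be a set of centers, and suppose that each $v\in A$ is the label at time $\tau_v$ of a sharp set $X_v$ disjoint from $A$. Call the centers $u_5,\dots,u_{2^j+2}$ of a gadget of level $j$ \emph{inner}. At most $5Z$ centers of the track are not inner. Let $\delta_jZ$ be the number of inner centers of level $j$ in $A$, so that $0\leq\delta_j\leq1$. We need two observations about an inner center $v\in A$ of level $i$.

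First, $X_v$ contains no idle center, so at time $\tau_v$ the center $v$ is either the pointer or not idle. Hence $\tau_v$ belongs to a tick, say with number $\theta_v$. In a given gadget, ticks with a given number involve at most six non-idle centers and at most one inner location of the pointer. So at most seven centers of one gadget share a value of $\theta_v$.

Second, we claim that
\begin{equation}\label{eq:pinned}
  \begin{gathered}
  \text{at time $\tau_v$, at most $6N_i$ gadgets of level less than $i$}\\
  \text{are pinned at a vertex of $A$.}
  \end{gathered}
\end{equation}
Indeed, by the definition of the label, $X_v$ contains no obstacle in these levels. In any gadget the non-idle centers lie among five consecutive ones, so $X_v$ has at most five vertices there, which is three more than the number of cells. There are fewer than $2N_i$ gadgets of level at least $i$, and $|X_v|\geq N$. Hence $X_v$ misses at most $6N_i$ cells of the lower levels. A gadget pinned at a vertex of $A$ provides such a cell.

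\begin{lemma}\label{lem:levels}
  For $0<\varepsilon\leq1$, at most $16+2\log_2(1/\varepsilon)$ levels $j$ have $\delta_j\geq\varepsilon$.
\end{lemma}

\begin{proof}
  Let $i$ be the highest such level. Some gadget of level $i$ has at least $\varepsilon2^i$ inner centers in $A$. Choose at least $\varepsilon2^i/7$ of them with distinct values $\theta_v$. At most one level is being moved at more than half of the corresponding times $\tau_v$; call it exceptional. Let $j<i$ be a non-exceptional level with $\delta_j\geq\varepsilon$, and put $D=2^{i-j}$ and $L=2^{j+1}$. It suffices to prove that $\varepsilon^2D<2^{14}$. Suppose otherwise.

  Level $j$ is not being moved at half or more of the chosen times. At least a quarter of these times agree in their parity $e$, and in whether the gadgets of level $j$ are in their states $\phi(\theta_v)$ or $\phi(\theta_v+1)$. This gives at least $\varepsilon2^i/56=\varepsilon DL/112$ values $\theta\in[0,T]$ with the following property: at some chosen time of parity $e$, every gadget of level $j$, except possibly the resting one, is in its state $\phi(\theta)$, and is pinned if that state has sign $e$. Discarding the values below $L$ leaves a set $\Theta$ with $|\Theta|\geq\varepsilon DL/224$.

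  Let $B$ consist of the pairs $(\phi,\sigma)$ such that $\sigma$ has sign $e$ and the vertex $u_{x+2}$ of the gadget of $\phi$ is in $A$, where $x$ is the position of $\sigma$. Then $|B|\geq\varepsilon Z=\varepsilon N_jL/2$. By~\eqref{eq:pinned}, and allowing for the resting gadget, Lemma~\ref{lem:mixing} applies with $\alpha=7N_i/N_j=7/D$. Therefore
  \[
    \frac\varepsilon2\leq\frac{14}D+\frac{24\cdot224}{\varepsilon D}\leq\frac{5390}{\varepsilon D},
  \]
  which contradicts $\varepsilon^2D\geq2^{14}$.
\end{proof}

Integrating over $\varepsilon$ gives $\sum_j\delta_j\leq16+2/\ln2<19$. Hence $|A|\leq 25Z$, and Theorem~\ref{thm:schedule} is proved.

\subsection{Proof of Theorem~\ref{thm:clock}}

Join $Q_1,\dots,Q_J$ end to end to form a track $Q$, and put $N=N(Q)$. Run the given schedules one after another: for $(j-1)M\leq\tau<jM$, the track $Q_j$ is at time $\tau-(j-1)M$ of its schedule and carries the pointer, while the other tracks are at rest. Extend this to all $\tau\in\ZZ$ by (S2). The result is a schedule of length $JM$ on $Q$. If $X$ is sharp at a time when $Q_j$ carries the pointer, then $X$ has at most $N(Q_i)$ vertices, and no obstacle, in each other track $Q_i$. So $X\cap V(Q_j)$ is sharp in $Q_j$ and has the same label.

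Put
\[
  h=8\beta,\qquad w=20h,\qquad r=(J+1)w,\qquad r'=k-1-r-N .
\]
Since $N\leq J\beta$, the assumption on $k$ gives $r'\geq(2M+3)h$. Let $P=p_1\dots p_{2r}$ and $R=q_1\dots q_{2r'}$ be paths, and form the cycle
\[
  p_1,\dots,p_{2r},\ v_0,\ v_1,\ q_1,\dots,q_{2r'},\ v_2,\ Q ,
\]
in which the right end of $Q$ is adjacent to $p_1$. Its length is $s+2k+1$. Denote the isolated vertex by $\infty$. We regard $v_0,v_1,v_2$ as centers too, so there are $s+3$ centers. From now on we identify paths with their vertex sets.

For an independent set $U$, let $d(U)=r+r'-|U\cap(P\cup R)|\geq0$. Let $\xi(U)$ be the number of $p_i\in U$ with $i$ even minus the number with $i$ odd, and define $\eta(U)$ likewise for the $q_i$. If $U$ and $U'$ are disjoint, they miss exactly $d(U)+d(U')$ vertices of $P\cup R$, and so
\begin{equation}\label{eq:opposite}
  |\xi(U)+\xi(U')|\leq d(U)+d(U'),\qquad |\eta(U)+\eta(U')|\leq d(U)+d(U').
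\end{equation}

Let $U$ be an independent $k$-set with $d(U)\leq h$. Call it \emph{blocked} if, for some integer $j\geq1$, we have $|\xi(U)-jw|\leq2h$ and $U$ contains a vertex $q_i$ with $i\equiv j\pmod2$. Otherwise call it \emph{timed}. For a timed set, put $j=\lfloor|\xi(U)|/w\rfloor$. Define $\rho(U)=0$ if $j=0$. If $j\geq1$, put $y(U)=\operatorname{sgn}(\xi(U))\,\eta(U)$ and
\[
  \rho(U)=(j-1)M+\max\left(0,\ \min\left(M,\ \frac M2+\frac{(-1)^jy(U)}{4h}\right)\right).
\]
The \emph{time} $\tau(U)$ is the integer with $\rho(U)-1<\tau(U)\leq\rho(U)+1$ that is even if $\xi(U)>0$ and odd otherwise.

\begin{lemma}\label{lem:time}
  If $U$ and $U'$ are disjoint timed sets, then $|\tau(U)-\tau(U')|=1$, or both times lie in $\{0,1\}$. In particular, $\pi_{\tau(U)}$ and $\pi_{\tau(U')}$ are compatible.
\end{lemma}

\begin{proof}
  If $|\xi(U)|,|\xi(U')|<w$, then both times lie in $\{0,1\}$. Otherwise~\eqref{eq:opposite} shows that $\xi(U)$ and $\xi(U')$ have opposite signs, say $\xi(U)>0$. The times then have opposite parities, so it is enough to prove that $|\rho(U)-\rho(U')|\leq1/2$. Put $y=\eta(U)$ and $y'=-\eta(U')$, so that $|y-y'|\leq2h$. If the two sets have the same value of $\lfloor|\xi|/w\rfloor$, we are done.

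  If not, these values are $j-1$ and $j$ for some $j\geq1$, and $|\xi(U)-jw|\leq2h$. Since $U$ is not blocked, $(-1)^jy=-|U\cap R|\leq h-r'$. Thus both $(-1)^jy$ and $(-1)^jy'$ are at most $3h-r'\leq-2hM$, and the definition gives $\rho(U)=\rho(U')=(j-1)M$.
\end{proof}

There are three types of witnesses $X$.
\begin{enumerate}
  \item[(W1)] A blocked set is a witness for $v_1$ if the corresponding $j$ is even, and for $v_2$ if it is odd.
  \item[(W2)] A timed set $X$ is a witness for a center $v\in Q$ if, at time $\tau(X)$, some subset of $X\cap Q$ is sharp, contains an obstacle, and has label $v$.
  \item[(W3)] Let $X$ be a timed set such that $\infty\in X$, $|X\cap P|=r$, and at time $\tau(X)$ the set $X\cap Q$ is sharp and contains no obstacle. Then $X$ is a witness for $v_0$ if $\xi(X)<5h$, for $v_1$ if $5h\leq\xi(X)<10h$, for $v_2$ if $10h\leq\xi(X)<15h$, and for $t_{\tau(X)}$ if $\xi(X)\geq15h$.
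\end{enumerate}

\begin{lemma}\label{lem:intersecting}
  Any two witnesses for the same center $v$ intersect.
\end{lemma}

\begin{proof}
  Witnesses of type (W3) share $\infty$, which settles the case $v=v_0$. All witnesses for $v_1$ and $v_2$ have $\xi\geq5h$, so they intersect by~\eqref{eq:opposite}. Let $v\in Q$, and suppose that $X$ and $X'$ are disjoint witnesses for $v$, with $X$ of type (W2). If $X'$ is also of type (W2), then the two sets contain obstacles with label $v$ in compatible patterns, a contradiction. If $X'$ is of type (W3), then $v=t_{\tau(X')}$ is idle in $\pi_{\tau(X)}$ by Lemma~\ref{lem:time}, (S2) and (S4). The only obstacle with label $v$ in that pattern is $\{v\}$, and it cannot lie in a sharp set.
\end{proof}

Let the class of $v$ consist of the witnesses for $v$, and of the independent $k$-sets that contain $v$ and meet all these witnesses. By Lemma~\ref{lem:intersecting}, each of the $s+3$ classes is intersecting. It remains to show that they cover $\KG(C_{s+2k+1}\sqcup K_1,k)$.

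Suppose that an independent $k$-set $U$ lies in no class. Then $U$ is not a witness, and for each center $v\in U$ we can fix a witness $X_v$ for $v$, together with its type, such that $X_v\cap U=\varnothing$.

\begin{lemma}\label{lem:defect}
  We have $d(U)\leq h$.
\end{lemma}

\begin{proof}
  Write $d=d(U)$, and let $v\in U\cap Q_j$ be a center. Then $v$ is the label, at time $\tau(X_v)$, of a sharp subset of $X_v$. By the capacity assumption, $U$ therefore has at most $\beta$ centers in each $Q_j$.

  Moreover, $Q_j$ carries the pointer at time $\tau(X_v)$. If $i=\lfloor|\xi(X_v)|/w\rfloor$, then $(i-1)M\leq\tau(X_v)\leq iM+1$. So either $j\in\{i,i+1\}$, or $j=J$ and $|\xi(X_v)|=r$. In both cases $|\xi(X_v)|$ is within $w$ of $jw$, and by~\eqref{eq:opposite}, $|\xi(U)|$ is within $w+d+h$ of $jw$. Hence $U$ has centers in at most $3+2(d+h)/w$ of the tracks.

  Counting the vertices of $U$ in $P\cup R$, in the homes, in $\{v_0,v_1,v_2,\infty\}$ and among the centers of $Q$, we obtain
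  \[
    r+r'+N+1=k\leq(r+r'-d)+N+4+\beta\left(3+\frac{2(d+h)}w\right).
  \]
  Thus $d\leq3+3\beta+(d+8\beta)/80$, which implies $d\leq8\beta$.
\end{proof}

Since $U$ is not a witness, it is timed; put $\tau=\tau(U)$. Let $Y$ be the set of centers $v\in U$ for which $X_v$ is of type (W3), and let $U'=(U\setminus Y)\cap Q$.

The set $U'$ contains no idle center $v$ of $\pi_\tau$. Otherwise $X_v$ would contain an obstacle with label $v$ in a pattern compatible with $\pi_\tau$, and so it would contain $v$. It follows that $U'$ is sharp at time $\tau$ if $|U'|\geq N$. If $|U'|\geq N+1$, then $U'$ also contains an obstacle, and $U$ is a witness of type (W2). Consequently,
\begin{equation}\label{eq:track}
  |U'|\leq N .
\end{equation}

Next we show that
\begin{equation}\label{eq:register}
  \bigl|(U\setminus Y)\cap(R\cup\{v_0,v_1,v_2\})\bigr|\leq r' .
\end{equation}
All witnesses for $v_0$ are of type (W3), so $v_0\notin U\setminus Y$. By~\eqref{eq:opposite}, the numbers $\xi(X_v)$ differ from each other by at most $4h$. If both $v_1$ and $v_2$ were in $U\setminus Y$, two of these numbers would be within $2h$ of different multiples of $20h$, which is impossible. The only independent $(r'+1)$-set in $R\cup\{v_1\}$ contains $v_1$ and all $q_i$ with $i$ even, so it meets every blocked witness for $v_1$. The same holds for $v_2$ and the $q_i$ with $i$ odd. This proves~\eqref{eq:register}.

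Suppose that $Y=\varnothing$. As $k=r+r'+N+1$, the bounds~\eqref{eq:track} and~\eqref{eq:register} force $\infty\in U$, $|U\cap P|=r$ and $|U'|=N$. So $U'=U\cap Q$ is sharp, and $U$ is a witness of type (W2) or (W3), a contradiction.

Hence there is some $v\in Y$, and $\infty\notin U$ because $\infty\in X_v$. We claim that $|U\cap P|\leq r-1$. Otherwise $U\cap P$ and $X_v\cap P$ are the two sides of the bipartition of $P$. If $\xi(X_v)=-r$, then $v=v_0$ and $p_{2r}\in U$. If $\xi(X_v)=r$, then $\tau(X_v)\geq JM$, so $v$ is the right end of $Q$, and $p_1\in U$. Both contradict the independence of $U$. Together with~\eqref{eq:register}, the claim gives
\begin{equation}\label{eq:count}
  |U'|\geq k-(r-1)-r'-|Y|=N+2-|Y| .
\end{equation}
By~\eqref{eq:track}, we have $|Y|\geq2$.

If $Y$ meets $\{v_0,v_1,v_2\}$, then $\xi(X_v)<19h$ for all $v\in Y$, so the only possible element of $Y\cap Q$ is the left end $t_0$ of $Q$. Since the numbers $\xi(X_v)$ differ by at most $4h$, the set $Y$ consists of two consecutive terms of $v_0,v_1,v_2,t_0$. By independence, $Y=\{v_1,v_2\}$. But then $|U\cap R|\leq r'-1$, which improves~\eqref{eq:count} to $|U'|\geq N+1$ and contradicts~\eqref{eq:track}.

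So $Y\subseteq Q$. By Lemma~\ref{lem:time} and (S3), $Y=\{t_{\tau-1},t_{\tau+1}\}$. These two centers are non-adjacent, so a home lies between them, and $\pi_\tau$ is the rest pattern. Thus $U'$ contains no center, and it has at most one vertex in that home. This gives $|U'|\leq N-1$, contrary to~\eqref{eq:count}. Theorem~\ref{thm:clock} follows.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $k$ be large, and apply Theorem~\ref{thm:schedule} with $\ell=\lfloor\frac1{13}\log_2k\rfloor$. Let $s_0$ be the number of centers of the resulting track and $M$ the length of its schedule. Put $\beta=25Z$ and $J=\lfloor k/(400\beta)\rfloor$. Then $J=\Omega(2^{8\ell})$, so $J\geq M$ and $J\geq2s_0$. In particular, $k\geq200\beta(J+M)$.

A track that consists of just one or two centers has a schedule of length $M$ and capacity at most $2$, using only the rest pattern. Take $J$ tracks, of which at most $J/2$ are copies of the large track and the others have one or two centers. Since $J/2\geq s_0$, the total number $s$ of centers can be made equal to any integer between $J$ and $\lfloor J/2\rfloor s_0=\Omega(k\log k)$. By Theorem~\ref{thm:clock}, there are $c>0$ and $k_0$ such that
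\begin{equation}\label{eq:cycle}
  \chi(\KG(C_m\sqcup K_1,k))\leq m-2k+2
\end{equation}
whenever $k\geq k_0$ and $4k-3\leq m\leq ck\log k$. Decrease $c$ so that this range of $m$ is empty for $2\leq k<k_0$.

Now let $G$ have $n\geq2k+1$ vertices and properly contain a cycle of length $m\leq ck\log k$. By Theorem~\ref{thm:AHKS}, we may assume that $G$ has maximum degree $2$ and that $m\geq4k-3$. Then $G$ contains $C_m\sqcup K_1$. Color the independent $k$-sets inside this subgraph by~\eqref{eq:cycle}, and color every other one by one of its vertices outside the subgraph. This uses at most $(m-2k+2)+(n-m-1)=n-2k+1$ colors. \qed

\section{Lower bound in terms of girth}\label{sec:lower}

One way to reduce a coloring of a Kneser graph to a smaller ground set is to find a class whose members share a vertex, and to delete that vertex. Even for the full Kneser graph, Kiselev and Kupavskii~\cite{KK} showed that such a class is guaranteed only when $n$ is at least about $2k^2$. We show instead that the topological obstruction to a coloring is always supported on a small set of vertices. The \emph{positive} and \emph{negative supports} of a vector are the sets of its positive and of its negative coordinates.

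\begin{theorem}\label{thm:local}
  There is a constant $C_1$ with the following property. Let $r\geq2$, and let $\HH$ be a hypergraph with nonempty edges on an $n$-set $V$, such that every set of more than $r$ vertices contains an edge. Suppose that $\KG(\HH)$ is properly colored with $t<n$ colors. Then there is a set $W\subseteq V$ with $|W|\leq C_1r\log r$ such that every continuous odd map $f\colon\RR^W\to\RR^{n-t-1}$ vanishes at some $x\neq0$ whose positive and negative supports contain no edge of $\HH$.
\end{theorem}

We use the following theorem of Kupavskii~\cite{Kup18}, whose proof builds on the junta approximation of Dinur and Friedgut.

\begin{theorem}[\cite{Kup18}]\label{thm:diversity}
  There is a constant $C_0$ such that if $a>C_0b>0$, then for every intersecting family of $b$-subsets of an $a$-set, some element is avoided by at most $\binom{a-3}{b-2}$ members.
\end{theorem}

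Fix $q>0$ with $q\leq1/192$ and $4q<1/C_0$. Let $A_p$ denote the random subset of $A$ that contains each element independently with probability $p$. The second half of the next proof is the coupling argument of Marton~\cite{Mar86}.

\begin{lemma}\label{lem:center}
  Let $\FF$ be an intersecting family of nonempty subsets of $V$ that is closed under taking supersets. There is $z\in V$ such that, for every $A\subseteq V\setminus\{z\}$, the least number of elements that must be deleted from $A_q$ to obtain a set outside $\FF$ has expectation at most $q/6$.
\end{lemma}

\begin{proof}
  Put $p=4q$. Embed $V$ in an $a$-set, and apply Theorem~\ref{thm:diversity} to the $\lfloor pa\rfloor$-sets whose intersection with $V$ is in $\FF$. Let $a\to\infty$ along a subsequence on which the resulting element is either a fixed $z\in V$ or outside $V$; in the second case choose $z$ arbitrarily. In the limit,
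  \[
    (1-p)\Pr\bigl((V\setminus\{z\})_p\in\FF\bigr)\leq p^2(1-p).
  \]
  Hence $\Pr(A_p\in\FF)\leq p^2$ for all $A\subseteq V\setminus\{z\}$.

  Let $S$ be distributed as $A_p$ conditioned on lying outside $\FF$. Expose the elements $v\in A$ one at a time, and let $p_v$ be the conditional probability that $v\in S$ given the earlier ones. Take independent uniform variables $\omega_v\in(0,1)$, and put $v$ in $S$ if $\omega_v<p_v$, and in $A_q$ if $\omega_v<q$. Then $A_q\cap S\notin\FF$, and $\EE|A_q\setminus S|=\sum_v\EE\max(q-p_v,0)$.

  Write $D(u\|p)$ for the relative entropy of two Bernoulli distributions. For $u\leq q$ we have $D(u\|p)\geq(p-u)^2/(2p)\geq q$. By the chain rule for relative entropy,
  \[
    \EE|A_q\setminus S|\leq\sum_v\EE\,D(p_v\|p)=-\ln\Pr(A_p\notin\FF)\leq2p^2\leq q/6 . \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Extend the $i$th color class to a maximal intersecting family $\FF_i$ of nonempty subsets of $V$. It is closed under taking supersets, and contains exactly one of any two complementary sets. Let $z_i$ be given by Lemma~\ref{lem:center} for $\FF_i$, and call it the \emph{center} of color $i$. A set $A\subseteq V$ is \emph{free} if $A\notin\FF_i$ for every $i$ with $z_i\in A$.

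\begin{lemma}\label{lem:free}
  Every free set has at most $2r/q$ elements.
\end{lemma}

\begin{proof}
  Let $A$ be a largest free set, and let $I=\{i:A\in\FF_i\}$. The centers of the colors in $I$ lie outside $A$. We claim that $|I|\leq3|A|$.

  Consider first the colors in $I$ that share their center with no other color. Their centers form a set disjoint from $A$, which therefore lies in no $\FF_i$ with $i\in I$. So this set is free, and there are at most $|A|$ such colors. Next, let $t'$ be the total number of colors that share their center. There are at most $t-t'/2$ centers, so at least $t'/2$ vertices are not centers. These vertices form a free set, and hence $t'\leq2|A|$. The claim follows.

  For each $i\in I$, choose a smallest set whose deletion takes $A_q$ out of $\FF_i$, and delete all these sets. What remains lies in no $\FF_i$, so it contains no edge and has at most $r$ elements. By Lemma~\ref{lem:center}, its expected size is at least $q|A|-|I|q/6\geq q|A|/2$.
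\end{proof}

Call a pair $(S^+,S^-)$ of disjoint subsets of $V$ \emph{closed} if, for every $i$,
\[
  z_i\in S^+\ \Longrightarrow\ S^-\in\FF_i
  \qquad\text{and}\qquad
  z_i\in S^-\ \Longrightarrow\ S^+\in\FF_i .
\]
Let $W$ be the union of the sets $S^+\cup S^-$ over all closed pairs. We bound its size by the dyadic sampling argument for unique coverage; see Demaine, Feige, Hajiaghayi and Salavatipour~\cite{DFHS08}. The levels of Section~\ref{sec:colorings} were modeled on the situation in which this argument loses a logarithm.

\begin{lemma}\label{lem:unique}
  We have $|W|=O(r\log r)$.
\end{lemma}

\begin{proof}
  We may assume that $W\neq\varnothing$. Choose at most $|W|$ closed pairs that cover $W$. For some $j\geq0$, at least $|W|/(1+\log_2|W|)$ vertices lie in at least $2^j$, and in fewer than $2^{j+1}$, of these pairs. Keep each pair independently with probability $2^{-j-1}$. Each of these vertices lies in exactly one kept pair with probability at least $1/(2e)>1/6$. Fix an outcome in which at least a sixth of them do.

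  Let $A^+$ be the set of vertices that lie in exactly one kept pair and belong to its positive part, and define $A^-$ similarly. If $z_i\in A^+$, and $(S^+,S^-)$ is the kept pair containing $z_i$, then $S^-\in\FF_i$ and $S^-\cap A^+=\varnothing$. Hence $A^+\notin\FF_i$. So $A^+$ is free, and so is $A^-$. Lemma~\ref{lem:free} now gives $|W|\leq(24r/q)(1+\log_2|W|)$.
\end{proof}

For $x\in\RR^V$, put
\[
  m_i(x)=\max_{F\in\FF_i}\ \min_{v\in F}x_v .
\]
This function is continuous, and it is odd because $\FF_i$ contains exactly one of any two complementary sets. Also, $m_i(x)>0$ if and only if the positive support of $x$ is in $\FF_i$.

Let $f$ be as in the theorem and let $\varepsilon>0$. By the Borsuk--Ulam theorem, some unit vector $x\in\RR^V$ satisfies the $n-1$ odd equations
\[
  m_i(x)+\varepsilon x_{z_i}=0\quad(1\leq i\leq t),\qquad f(x|_W)=0 .
\]
If $x_{z_i}>0$, then $m_i(-x)>0$, so the negative support of $x$ is in $\FF_i$; the same holds with the signs reversed. Thus the two supports form a closed pair, and $x$ vanishes outside $W$. Letting $\varepsilon\to0$ along a subsequence, we obtain a unit vector $x$ supported in $W$ with $f(x|_W)=0$ and $m_i(x)=0$ for all $i$. Neither support of $x$ lies in any $\FF_i$, so neither contains an edge of $\HH$. \qed

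\subsection{Proof of Theorem~\ref{thm:girth}}

Choose $C$ so that $C_1\cdot3k\log(3k)\leq Ck\log k$ for all $k\geq2$, and put $b=\lfloor Ck\log k/g\rfloor$. Suppose that $\KG(G,k)$ has a proper coloring with $t=n-2k+1-b$ colors. Any $3k$ vertices of $G$ contain an independent $k$-set, so Theorem~\ref{thm:local} applies with $r=3k$. The resulting set $W$ contains at most $b$ cycles of $G$. Choose one vertex from each of them. The other vertices of $W$ induce a union of paths, so we can list them as $w_1,\dots,w_a$ with edges only between consecutive terms.

We finish with the moment curve argument behind Schrijver's theorem (see~\cite{Mat03}). The conditions that $x\in\RR^W$ vanishes at the chosen vertices, and that
\[
  \sum_{j=1}^aj^e\,x_{w_j}=0\qquad(0\leq e\leq2k-3),
\]
are at most $b+2k-2=n-t-1$ linear equations. So they have a solution $x\neq0$ neither of whose supports contains an independent $k$-set. The sequence $x_{w_1},\dots,x_{w_a}$ has at least $2k-2$ sign changes, since otherwise some polynomial of degree at most $2k-3$ would agree in sign with all its nonzero terms, contrary to the equations. Hence it has $2k-1$ terms of alternating signs. The first, third, \dots, last of these give an independent $k$-set in one support, a contradiction. \qed

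\section{Squares of cycles}\label{sec:stable}

Meunier~\cite{Meu11} conjectured that the \emph{$s$-stable Kneser graph} $\KG(C_n^{s-1},k)$ has chromatic number $n-sk+s$ for all $s\geq2$ and $n\geq sk$. Coloring each set by its least element shows that this many colors suffice. The conjecture is known for even $s$~\cite{Che15,Sch78}, for $k=2$~\cite{DMM21}, and for $s\geq4$ and $n\geq2s(k-1)+2$~\cite{Jon12}. For $s=3$, Chen, Parker and Zerbib~\cite{CPZ26} proved it when $k=3$, and when $k\geq4$ and $n\geq k^3+3k^2$.

Theorem~\ref{thm:local} lets us pass from the square of a cycle to the square of a path. The chromatic number in the path case was determined by P.-A.~Chen~\cite{Che17}. We need a topological form of that result, which we obtain from an embedding, following the method of Sarkaria (see~\cite{Mat03}).

\begin{lemma}\label{lem:ball}
  Let $k\geq2$ and $a\geq3k-3$. Let $\Delta$ be the simplicial complex whose facets are the unions of $k-1$ disjoint three-element intervals in $[1,a]$. Then $\Delta$ is homeomorphic to a ball of dimension $3k-4$.
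\end{lemma}

\begin{proof}
  By a theorem of Danaraj and Klee~\cite{DK74}, a pure shellable complex is a ball if every ridge lies in at most two facets and some ridge lies in only one.

  The maximal runs of consecutive integers in a facet have lengths divisible by $3$. In a ridge, the exceptions are either one run of length $2\pmod3$, which must be extended at one of its ends, or two runs of length $1\pmod3$, which must be joined. So every ridge lies in at most two facets, and the ridge $[1,3k-4]$ lies in only one.

  Order the facets by the sum of their elements, breaking ties arbitrarily. Let $e_1<\dots<e_{k-1}$ be the right ends of the intervals of a facet $F$, and let $E=\{e_j:e_j>3j\}$. If $e_j\in E$, then shifting the part of its run up to $e_j$ one step to the left gives an earlier facet containing $F\setminus\{e_j\}$. On the other hand, let $F'\supseteq E$ be a facet with right ends $e'_1<\dots<e'_{k-1}$. The set $E$ is a final segment of $e_1,\dots,e_{k-1}$, and its elements lie in distinct intervals of $F'$. Hence $e'_j\geq e_j$ for all $j$, and $F'$ does not precede $F$. So the order is a shelling.
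\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
  Suppose that $\KG(C_n^2,k)$ has a proper coloring with $t=n-3k+2$ colors. Any $5k$ vertices of $C_n^2$ contain an independent $k$-set, so Theorem~\ref{thm:local} applies with $r=5k$. If $C$ is large enough, then $n\geq3k$ and $n>2|W|$. So $W$ misses two consecutive vertices of the cycle, and we may assume that $W\subseteq[1,n-2]$. A subset of $W$ that contains no independent $k$-set can be covered greedily by at most $k-1$ disjoint three-element intervals in $[1,n]$. It is therefore a face of the complex $\Delta$ of Lemma~\ref{lem:ball} with $a=2n$.

  Take an embedding $\psi$ of $\Delta$ in $\RR^{3k-4}$, and extend it continuously to the full simplex on $[1,2n]$. For a nonnegative vector $y$, put $\Psi(y)=\|y\|_1\bigl(1,\psi(y/\|y\|_1)\bigr)$, with $\Psi(0)=0$. Write $x\in\RR^W$ as $x^+-x^-$, where $x^+$ and $x^-$ are nonnegative and have disjoint supports. Then $f(x)=\Psi(x^+)-\Psi(x^-)$ is a continuous odd map to $\RR^{3k-3}=\RR^{n-t-1}$.

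  By Theorem~\ref{thm:local}, $f(x)=0$ for some $x\neq0$ both of whose supports are faces of $\Delta$. Then $\|x^+\|_1=\|x^-\|_1>0$, and $\psi$ takes the same value at points of two disjoint faces of $\Delta$. This is impossible, because $\psi$ is injective on $\Delta$.
\end{proof}

\end{document}
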